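# RATES OF CONVERGENCE TO THE POISSON PROCESS FOR EXPONENTIAL QUEUES IN SERIES

Claude

*Autonomous unpublished manuscript*

We consider a stationary stream of customers passing through $n$ exponential queues in series. If the arrival times fluctuate with exponent $H\in[1/2,1)$, we show that $k$ consecutive interdeparture times are within total variation distance $kn^{-\alpha}$ of those of a Poisson process, up to a power of $\log n$, where $\alpha=(2-2H)/(2-H)$. For long-range dependent input we obtain the exact asymptotics, with a constant given by the location of the maximum of fractional Brownian motion minus a parabola. For renewal input we show that the exponent $\alpha=2/3$ cannot be improved. Proofs are based on a resampling property of the departure times that holds for non-Poisson input.

**1. Introduction.** Burke [4] showed that a stable exponential queue transforms a Poisson stream into a Poisson stream. Mountford and Prabhakar [17] proved that this fixed point is attractive: a stationary ergodic stream of rate less than 1 becomes Poisson after passing through a long series of such queues with service rate 1. Prabhakar [19] extended the attraction to fixed points of other service laws. These theorems give no rate. As far as we know, the speed of convergence has remained open, even for renewal input.

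The closest quantitative results concern last passage percolation. Balázs, Busani and Seppäläinen [1] couple the increments of point-to-point passage times in a window of size $k$ with stationary increments, with error $(kn^{-2/3})^{3/8}$. Busani and Ferrari [5] improve the power to $1/2$, up to a logarithm. For fixed $k$ this is about $n^{-1/3}$. On the other hand, Krug and Meakin [14] predicted that the velocity of a growing interface relaxes like $n^{-2/3}$.

The model is as follows. Customer $i\in\mathbb Z$ arrives at time $A_i$, with $A_0=0$. The increments $A_i-A_{i-1}\ge0$ form a stationary sequence with mean $a>1$. We assume that, for some $H\in[1/2,1)$,

$$\mathbb P\{|A_k-ak|>tk^H\}\le C_0e^{-c_0t},\qquad k\ge1,\ t>0. \tag{1.1}$$

With $H=1/2$ this covers deterministic input and renewal input with an exponential moment. The service times $\omega(i,r)$ of customer $i$ at queue $r$ are independent standard exponential variables, independent of $A$. The time $G(i,r)$ at which this customer leaves queue $r$ satisfies

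$$G(i,0)=A_i,\qquad G(i,r)=\max\{G(i-1,r),G(i,r-1)\}+\omega(i,r).$$

Thus $G(i,r)$ is the maximum, over $j\le i$ and up-right paths from $(j,1)$ to $(i,r)$, of $A_j$ plus the sum of $\omega$ along the path. Put $D_i=G(i,n)$ and $d_i=D_i-D_{i-1}$. Let $p_{b,k}$ be the density of $k$ independent exponential variables with mean $b$. We study

$$\varepsilon_n(k)=d_{TV}\bigl(\text{law of }(d_1,\dots,d_k),\,p_{a,k}\bigr).$$

A heuristic argument runs as follows. The optimal path to $(0,n)$ gains about $u^H$ from the input by moving its starting point a distance $u$, and loses about $u^2/n$. So it moves by $w=n^{1/(2-H)}$. Near customer 0 the output should therefore be Poisson with a random mean spacing, which differs from $a$ by about $\delta=w/n$. A coupling detects this difference at first order. But the difference has expectation zero, so the law should only be affected at order $\delta^2=n^{-\alpha}$, where

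$$\alpha=\frac{2-2H}{2-H}.$$

To make this rigorous we need an approximation by a mixed Poisson process whose error is much smaller than the coupling error. Section 2 locates the optimal paths, and Section 3 shows that neighbouring paths rarely stay apart. In Section 4 we show that, apart from this rare event, the departure times in a window are conditionally uniform above a random barrier. The barrier can only push them upward, whereas stationarity fixes their mean. Hence the barrier has little effect, and we never have to estimate its shape. In Section 5 this gives

$$\varepsilon_n(k)\le k\,n^{-\alpha}(\log n)^C\qquad\text{(Theorem 5.2).}$$

For $H>1/2$, Section 6 finds the constant in $\varepsilon_n(k)\sim\text{const}\cdot n^{-\alpha}$ (Theorem 6.2). For renewal input whose variance is not $a^2$, Section 7 shows that $2/3$ is the best exponent (Theorem 7.3). When $H=1/2$ we do not remove the logarithms, and the lower bound is obtained along a subsequence, in windows of polylogarithmic size.

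Comparison with stationary processes of slightly different intensity is due to Cator and Groeneboom [6]; we use it in the form of Cator and Pimentel [7]. The dual weights of Section 4 are those of the Burke property in [2], and the dual paths are as in [18]. Resampling above a barrier is the method of Corwin and Hammond [8], who apply it to line ensembles. Extracting a bound from monotonicity and an identity for the mean is in the spirit of Dekking and Host [9].

**2. Exit points and increments of the output.** Throughout, $n$ is large, and constants may depend on the law of the input. We write $\ell=\log n$, and $x\lesssim y$ means $x\le C\ell^Cy$. A quantity is *negligible* if it is $O(n^{-K})$ for every $K$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. Set

$$w=n^{1/(2-H)},\qquad \delta=w/n,\qquad W=\lceil w\ell^3\rceil,\qquad \lambda=\ell^{11},$$

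and let $N$ be the power of 2 in $[\delta^{-2}\ell^6,2\delta^{-2}\ell^6)$. Note that $w^H=w^2/n$ and $\delta^{-2}\le n^{2/3}\le w$.

The almost surely unique optimal path to $(i,n)$ is called its *geodesic*. It is traced backward by always stepping to the lower or left neighbour with the larger value of $G$. Let $(Z(i),1)$ be its starting point and put $M(i)=i-Z(i)+1$. Let $L_m$ be the largest weight of an up-right path from $(1-m,1)$ to $(0,n)$. Then

$$D_0=\max_{m\ge1}V_m,\qquad V_m=L_m+A_{1-m},$$

and $M(0)$ is the maximizer. By Johansson's identification of $L_m$ with a largest Laguerre eigenvalue [11] and Theorem 2 of Ledoux and Rider [15], for all $m,n\ge1$ and $0<\eta\le1$,

$$\begin{aligned}\mathbb P\{L_m>(1+\eta)(\sqrt m+\sqrt n)^2\}&\le Ce^{-c\sqrt{mn}\,\eta^{3/2}},\\ \mathbb P\{L_m<(1-\eta)(\sqrt m+\sqrt n)^2\}&\le Ce^{-cmn\eta^3}.\end{aligned}\tag{2.1}$$

Write $m_b=n/(b-1)^2$ and $\bar m=\lceil m_a\rceil$. Define

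$$\varphi(m)=(\sqrt m+\sqrt n)^2-am=\frac{na}{a-1}-(a-1)(\sqrt m-\sqrt{m_a})^2 .$$

With $e_m=L_m-(\sqrt m+\sqrt n)^2$ and $X_m=A_{1-m}-A_{1-\bar m}+a(m-\bar m)$, we have

$$V_m-V_{\bar m}=\varphi(m)-\varphi(\bar m)+e_m-e_{\bar m}+X_m. \tag{2.2}$$

LEMMA 2.1. (i) *Each moment of $D_i-A_i$ and of $d_i$ is bounded by a power of $n$, and $\mathbb Ed_i=a$.*

(ii) *W.o.p., for all $|i|\le n^2$, we have $|M(i)-m_a|\le W$, and the geodesic to $(i,n)$ makes at most $n^{2/3}$ steps in row 1.*

PROOF. Since $V_1\ge0$, the inequality $V_m\ge V_1$ forces $L_m\ge -A_{1-m}$. For $m\ge Kn$ with $K$ large, (1.1) and (2.1) bound its probability by $C\exp(-cm^{1-H})$. So the maximum is attained, and $M(0)$ has polynomially bounded moments. The same holds for $D_0$, which is at most the sum of the weights in $M(0)$ columns. Part (i) follows because $D_i-A_i$ is stationary and nonnegative.

For (ii), put $u=|m-\bar m|$ and fix a small $\eta>0$. By (1.1) and (2.1), w.o.p. the following hold for all $m$:

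$$|X_m|\le u^H\log^2(n+u),\qquad \begin{cases}|e_m|\le n^{1/3}\ell^2,& m\in[m_a/4,4m_a],\\ e_m\le\eta(\sqrt m+\sqrt n)^2,&\text{otherwise.}\end{cases}\tag{2.3}$$

In the first range, $\varphi(m)-\varphi(\bar m)\le C-cu^2/n$. This dominates the other terms of (2.2) once $u\ge W-1$. In the second range, $\varphi(m)-\varphi(\bar m)\le-c(m+n)$, which dominates them if $\eta$ is small. So $|M(0)-m_a|\le W$. Stationarity and a union bound give the same for all $|i|\le n^2$.

If a geodesic starts at $(s,1)$ and visits $(s',1)$, then $\sum_{s\le j<s'}\omega(j,1)\ge A_{s'}-A_s$. This has probability at most $C\exp(-c(s'-s)^{1-H})$. Sum over $|s|\le2n^2$ and $s'\ge s+n^{2/3}$. □

We use a superscript $b$ for the system with the same service times and with Poisson input of mean spacing $b$, where $b$ is near $a$. By Burke's theorem its output is Poisson with the same mean. Lemma 2.1 applies to it with $H=1/2$, uniformly in $b$. Hence, for any polynomial number of values of $b$, w.o.p.

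$$|M^b(i)-m_b|\le\lceil n^{2/3}\ell^3\rceil,\qquad |D^b_j-D^b_i-b(j-i)|\le\ell^2\sqrt{j-i} \tag{2.4}$$

for $0\le i\le j\le N$. We also have the comparison rule, for $i<j$:

$$\begin{aligned}Z(j)\le Z^b(i)&\ \Longrightarrow\ D_j-D_i\le D^b_j-D^b_i,\\ Z^b(j)\le Z(i)&\ \Longrightarrow\ D_j-D_i\ge D^b_j-D^b_i.\end{aligned}\tag{2.5}$$

Indeed, in the first case the geodesics of $D_j$ and $D^b_i$ share a site. Exchanging their final parts gives $D_i+D^b_j\ge D_j+D^b_i$. The second case is symmetric.

LEMMA 2.2. *W.o.p., for all $i<j$ in $[-n^2,n^2]$ with $j-i\le N$,*

$$|D_j-D_i-a(j-i)|\le\lambda\sqrt{j-i}.$$

PROOF. By stationarity it suffices to treat $0\le i<j\le N$. Take $b=a\pm\delta\ell^7$. Then $|m_b-m_a|\ge cw\ell^7$, which is of larger order than $W+N+n^{2/3}\ell^3$. By Lemma 2.1 and (2.4), the first line of (2.5) applies with the plus sign and the second with the minus sign. The deviation is therefore at most $\delta\ell^7(j-i)+\ell^2\sqrt{j-i}\le\lambda\sqrt{j-i}$. □

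**3. The probability of a shock.** We say that there is a *shock* at $j$ if the geodesics to $(j,n)$ and $(j+1,n)$ have no common site in rows $2,\dots,n$.

We need the following result of Basu, Hoffman and Sly ([3], Theorem 2 and its extension to general slopes in Section 3). Fix $\psi<1$. Take segments of length $2r^{2/3}$ on the lines $x+y=0$ and $x+y=2r$, with midpoints $(-\mu,\mu)$ and $(r,r)$, where $|\mu|\le\psi r$. For large $r$ and $q_0<q<r^{0.01}$,

$$\mathbb P\{\text{there are }q\text{ disjoint point-to-point geodesics between the segments}\}\le e^{-cq^{1/4}}. \tag{3.1}$$

LEMMA 3.1. *The probability of a shock at $j$ is $\lesssim n^{-2/3}$.*

PROOF. Geodesics are ordered, and they coincide below any common site. So $Q$ shocks in $[0,W)$ produce $Q$ geodesics, ending in $[0,W]\times\{n\}$, that are pairwise disjoint in rows $2,\dots,n$. By Lemma 2.1, w.o.p. all of them enter row 2 within distance $4W$ of column $-m_a$.

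Choose an integer $y_0=-m_a+4W+O(1)$ with $y_0>-m_a+4W+2$ and $n-y_0=2r$ even. The parts of these geodesics in rows $\ge2$ cross the lines $x+y=y_0$ and $x+y=n$, in deterministic segments of length $O(W)$. Cover each segment by $O(Wn^{-2/3})$ cells of length $2r^{2/3}$. Since $W=o(n)$, the slope between any lower and upper cell stays in a compact subset of $(0,\infty)$.

By (3.1), w.o.p. no pair of cells is joined by $\lceil\ell^5\rceil$ disjoint geodesics. Our geodesics cross both lines in the same order, so they use only $O(Wn^{-2/3})$ pairs of cells. Thus $Q\le C\ell^5Wn^{-2/3}$ w.o.p. Take expectations, using $Q\le W$ on the exceptional event, and divide by $W$. □

**4. Resampling the departure times.** Let $I=[u,u+m]\subset[0,N]$, and let $x=(D_j)_{u<j<u+m}$ be the vector of interior departure times. By the *free law* of $x$ we mean the uniform law on

$$\{D_u<x_{u+1}<\dots<x_{u+m-1}<D_{u+m}\}.$$

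For Poisson input, this is the conditional law of $x$ given the other departure times.

LEMMA 4.1. *There is a $\sigma$-field $\mathcal F$, with respect to which $D_j$ is measurable for every $j\in[0,N]$ outside the interior of $I$, and there are $\mathcal F$-measurable numbers $c_j$, with the following properties. Put $E=\{x_j>c_j\text{ for all interior }j\}$.*

(i) *Given $\mathcal F$ and $E$, the vector $x$ has the free law conditioned on $E$.*

(ii) $\mathbb P(E^c)\lesssim mn^{-2/3}$.

PROOF. Put $p=-n^2$ and $R=(p,N]\times[1,n]$. Condition on $A$ and on the weights in columns $\le p$. This fixes $G$ on row 0 and on column $p$. The map from $\omega|_R$ to $G|_R$ has unit Jacobian. So $G|_R$ has density $\exp(-\sum_R\omega)$ on the set where $G$ increases along every edge that ends in $R$.

For $v\in[p,N)\times[0,n)$ define the dual weight

$$Y(v)=\min\{G(v+e_1),G(v+e_2)\}-G(v).$$

We have

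$$\omega(v+e_1+e_2)-Y(v)=G(v+e_1+e_2)-G(v+e_1)-G(v+e_2)+G(v).$$

Summing over $v$ gives

$$\sum_R\omega=\sum_vY(v)+G(N,n)-G(p,n)-G(N,0)+G(p,0). \tag{4.1}$$

Let $R^\circ=(p,N)\times[1,n)$. As new coordinates take $Y|_{R^\circ}$ and the values of $G$ on the top row and right column of $R$. This change of variables is triangular with unit Jacobian. Its inverse is

$$G(v)=\min_\pi\{G(\text{end of }\pi)-Y(\pi)\},\qquad v\in R^\circ. \tag{4.2}$$

Here $\pi$ is an up-right path from $v$, stopped when it first reaches the top row or the right column, and $Y(\pi)$ is the sum of $Y$ over its sites except the last.

Let $\partial$ be the set of sites of $R$ in row 1 or column $p+1$. The dual weights in row 0 and column $p$ depend on $G|_R$ only through $G|_\partial$. So do the inequalities along edges entering $R$. The inequalities along edges leaving a site $v\in R^\circ$ say that $Y(v)>0$. By (4.1), the density in the new coordinates is thus a product of three factors:

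- $\prod_{v\in R^\circ}e^{-Y(v)}1_{\{Y(v)>0\}}$;
- the indicator that the top row and right column are increasing;
- a function of $G|_\partial$ and $G(N,n)$.

Let $\mathcal F$ be generated by the variables conditioned on above and by all the new coordinates except $x$. For $v\in\partial\cap R^\circ$, let $G^0(v)$ be the minimum in (4.2) over paths that do not end at an interior site of $I\times\{n\}$. Put

$$c_j=\max\{G^0(v)+Y(\pi):\ v\in\partial\cap R^\circ,\ \pi\text{ goes from }v\text{ to }(j,n)\}.$$

These numbers are $\mathcal F$-measurable. On $E$ we have $G=G^0$ on $\partial\cap R^\circ$, so the third factor does not depend on $x$. This proves (i).

On $E^c$, for some $v\in\partial\cap R^\circ$ a minimizing path in (4.2) ends at an interior site $(j,n)$. This path always steps to the neighbour with the smaller value of $G$. If it steps from $z$ to $z+e_1$, a geodesic through $z+e_1+e_2$ must come from $z+e_2$. The edge from $z+e_1$ to $z+e_1+e_2$ is then used by no geodesic. The same holds with $e_1$ and $e_2$ interchanged.

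Consequently the path, shifted by $(\frac12,\frac12)$, crosses no geodesic. It starts on the boundary of the quadrant $\{y_1\ge p+\frac32,\ y_2\ge\frac32\}$ and ends by passing between $(j,n)$ and $(j+1,n)$. W.o.p. the geodesics to these two sites start to the right of column $p+1$. In that case the shifted path separates them in rows $2,\dots,n$, so there is a shock at $j$. Lemma 3.1 gives (ii). □

The next inequality converts a shift of the mean into a bound in total variation.

LEMMA 4.2. *Let $f$ be a bounded probability density on a bounded interval. Let $h\ge0$ be bounded and nondecreasing, with $\int fh=1$. Then*

$$d_{TV}(f,fh)\le4\|f\|_\infty\Bigl(\int t f(t)h(t)\,dt-\int tf(t)\,dt\Bigr).$$

PROOF. Let $X$ have density $f$ and put $P_s=\mathbb P\{X>s\}$. Then $h(X)-1=\int(1_{\{X>s\}}-P_s)\,dh(s)$, so

$$d_{TV}(f,fh)\le\int P_s(1-P_s)\,dh(s).$$

One of the events $\{X>s\}$ and $\{X\le s\}$ has probability at least $1/2$. Given that event, $X$ has density at most $2\|f\|_\infty$, and hence mean distance at least $1/(4\|f\|_\infty)$ from $s$. Therefore

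$$\operatorname{Cov}(X,1_{\{X>s\}})=P_s(1-P_s)\bigl(\mathbb E[X\mid X>s]-\mathbb E[X\mid X\le s]\bigr)\ge\frac{P_s(1-P_s)}{4\|f\|_\infty}.$$

Integrate with respect to $dh(s)$. □

Let $\tau(m)$ be the total variation distance between the law of $(D_0,\dots,D_N)$ and the law obtained by resampling $x$ from the free law, maximized over intervals $I$ of length $m$. Let $m_*$ be the power of 2 in $[\lambda^3,2\lambda^3)$.

THEOREM 4.3. *For every power of 2 with $m_*\le m\le N$, we have $\tau(m)\lesssim mn^{-2/3}$.*

PROOF. Fix $I$ and an interior index $j$. Put

$$S=D_{u+m}-D_u,\qquad \Delta_j=D_j-D_u-\frac{j-u}{m}S.$$

Under the free law, $(x_j-D_u)/S$ has the Beta$(j-u,u+m-j)$ distribution, and $\Delta_j$ has mean zero. Let $f_j$ be the free density of $x_j$. Then $\|f_j\|_\infty\le m/S$ in general, and $\|f_j\|_\infty\le C\sqrt m/S$ at the midpoint.

Given $x_j=t$, the other free coordinates are ordered uniform points of $(D_u,t)$ and of $(t,D_{u+m})$. They can be realized as increasing functions of $t$. Since $E$ is an increasing event, Lemma 4.1 shows that, given $\mathcal F$ and $E$, the density of $x_j$ is $f_jh_j$ with $h_j$ bounded and nondecreasing. Write $\theta_j=d_{TV}(f_j,f_jh_j)$. By Lemma 4.2,

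$$0\le\theta_j\le4\|f_j\|_\infty\,\mathbb E[\Delta_j\mid\mathcal F,E]. \tag{4.3}$$

Now we use stationarity, which gives $\mathbb E\Delta_j=0$. By Lemma 2.2, w.o.p. $|\Delta_j|\le2\lambda\sqrt m$ and $S\ge m$. The exceptional event contributes a negligible amount, by Lemma 2.1(i) and the Cauchy–Schwarz inequality. Hence

$$\mathbb E[\Delta_j1_E]=-\mathbb E[\Delta_j1_{E^c}]\lesssim m^{3/2}n^{-2/3}.$$

Using (4.3) on $\{S\ge m\}$ and $\theta_j\le1$ elsewhere, we obtain

$$\mathbb E[\theta_j1_E]\lesssim m^{3/2}n^{-2/3}\ \text{ for all }j,\qquad \mathbb E[\theta_{u+m/2}1_E]\lesssim mn^{-2/3}. \tag{4.4}$$

The distance between the free law and the free law conditioned on $E$ is the free probability of $E^c$. This is at most $\sum_j\theta_j$, because $f_jh_j$ gives no mass to $(-\infty,c_j]$. So the first bound in (4.4) and Lemma 4.1(ii) give

$$\tau(m_*)\lesssim m_*^{5/2}n^{-2/3}\lesssim n^{-2/3}.$$

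For larger $m$, resampling $I$ is the same as resampling its midpoint from $f_{u+m/2}$ and then resampling its two halves. The last two operations use only the midpoint and the values outside the interior of $I$. The first operation changes the joint law of these variables by at most $\mathbb P(E^c)+\mathbb E[\theta_{u+m/2}1_E]$. The triangle inequality therefore gives

$$\tau(m)\le2\tau(m/2)+C\ell^Cmn^{-2/3}.$$

Iterating over $O(\ell)$ scales proves the theorem. □

**5. Upper bound for $\varepsilon_n(k)$.** Let $F:\mathbb R^k\to[-1,1]$ be measurable. Put

$$g(s)=\int Fp_{s,k},\qquad s_m=(D_m-D_0)/m.$$

Direct differentiation of $p_{s,k}$ gives

$$|g^{(r)}(s)|\le Ck^{r/2},\qquad r=1,2,3,\quad s\in[a/2,2a]. \tag{5.1}$$

Let $F_m(s)$ be the mean of $F(U_1,\dots,U_k)$ when $U$ is uniform on the simplex $\{U_i\ge0,\ U_1+\dots+U_m=ms\}$. Diaconis and Freedman [10] proved a bound that implies

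$$|F_m(s)-g(s)|\le Ck/m,\qquad m\ge4k,\ s>0. \tag{5.2}$$

We now show that the output is close to a mixed Poisson process.

PROPOSITION 5.1. *For $4k\le N$, uniformly in $F$,*

$$|\mathbb EF(d_1,\dots,d_k)-\mathbb Eg(s_N)|\le C\ell^Ckn^{-2/3}+Ck/N.$$

PROOF. Let $m'$ be the smallest power of 2 that is at least $\max(4k,m_*)$. By Theorem 4.3,

$$|\mathbb EF(d_1,\dots,d_k)-\mathbb EF_{m'}(s_{m'})|\le2\tau(m')\lesssim kn^{-2/3}.$$

Let $m$ be a power of 2 with $m'\le m<N$. Let $\tilde s_m$ be the value of $s_m$ after resampling $[0,2m]$. Thus $\tilde s_m=2Bs_{2m}$, with $B$ an independent Beta$(m,m)$ variable. We have

$$\mathbb EF_m(\tilde s_m)=\mathbb EF_{2m}(s_{2m}),\qquad \mathbb E\tilde s_m=\mathbb Es_m=a.$$

Put $R_m(s)=F_m(s)-g(a)-g'(a)(s-a)$. The linear terms cancel, so

$$\mathbb EF_m(s_m)-\mathbb EF_{2m}(s_{2m})=\mathbb ER_m(s_m)-\mathbb ER_m(\tilde s_m). \tag{5.3}$$

By Lemma 2.2 and the sub-Gaussian tails of $B$, w.o.p. both $s_m$ and $\tilde s_m$ lie within $3\lambda/\sqrt m$ of $a$. On this interval $|R_m|\lesssim k/m$, by (5.1) and (5.2). Outside it $|R_m(s)|\le2+C\sqrt k\,|s-a|$, and the contribution is negligible by Lemma 2.1(i).

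Hence (5.3) is $\lesssim(k/m)\tau(2m)+n^{-1}\lesssim kn^{-2/3}$ in absolute value. Sum over the $O(\ell)$ values of $m$, and apply (5.2) at $m=N$. □

THEOREM 5.2. *Assume (1.1). There is a constant $C$ such that, for all large $n$ and all $k\ge1$,*

$$\varepsilon_n(k)\le k\,n^{-\alpha}(\log n)^C .$$

PROOF. If $4k>N$, the bound exceeds 1. Otherwise we use $\mathbb Es_N=a$ and the fact that $|s_N-a|\le\lambda/\sqrt N$ w.o.p. Taylor's formula and (5.1) give $|\mathbb Eg(s_N)-g(a)|\lesssim k/N$. Both $1/N$ and $n^{-2/3}$ are at most $n^{-\alpha}$. Apply Proposition 5.1 and take the supremum over $F$. □

**6. Exact asymptotics for long-range dependent input.** In this section $H>1/2$. In addition to (1.1), we assume that, as $u\to\infty$,

$$u^{-H}(A_{\lfloor xu\rfloor}-axu)\ \Longrightarrow\ \sigma B_H(x),\qquad x\in\mathbb R, \tag{6.1}$$

uniformly on compacta. Here $\sigma>0$, and $B_H$ is two-sided fractional Brownian motion with variance $|x|^{2H}$.

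For example, the interarrival times may be a positive, bounded, Lipschitz function of Hermite rank one of a stationary Gaussian sequence with correlations asymptotic to $c|i|^{2H-2}$. Then (1.1) follows from Gaussian concentration, and (6.1) from [20].

Let $\xi_H$ be the location of the maximum of $B_H(x)-x^2$. It is almost surely unique by Lemma 2.6 of Kim and Pollard [12]. Put $\gamma=(a-1)^3/4$.

LEMMA 6.1. *As $n\to\infty$,*

$$\mathbb E(s_N-a)^2\sim4\sigma^{2/(2-H)}\,\mathbb E\xi_H^2\,(\gamma/n)^\alpha .$$

PROOF. Put $U_i=(M(i)-m_a)/w$ if $|M(i)-m_a|\le W$, and $U_i=0$ otherwise. In (2.2), take $m=\bar m+\lfloor xw\rfloor$ and divide by $w^H$. Since $\varphi''(m_a)=-2\gamma/n$ and $n^{1/3}\ell^2=o(w^H)$, the resulting process converges on compacta to $\sigma B_H(x)-\gamma x^2$.

For $p\ge2$, condition (1.1) and the maximal inequality of Móricz [16] give

$$\mathbb E\max_{|m-\bar m|\le u}|X_m|^p\le C_pu^{pH}.$$

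On the event (2.3), for large $t$, the inequality $t\le|U_0|\le2t$ forces $\max_{|m-\bar m|\le3tw}|X_m|\ge ct^2w^H$. This has probability at most $C_pt^{-p(2-H)}$. So all moments of $U_0$ are bounded in $n$. The continuous mapping theorem for the location of a maximum ([12], Theorem 2.7) and scaling now give

$$\mathbb EU_0^2\to(\sigma/\gamma)^{2/(2-H)}\,\mathbb E\xi_H^2. \tag{6.2}$$

Next apply (2.4) to a grid of values of $b$ in $[a-\delta\ell^7,a+\delta\ell^7]$, with mesh $\delta/\ell$. W.o.p. $|s^b_N-b|\le\delta/\ell$ for all of them. By (2.5),

$$M^b(0)\le M(N)-N\ \Longrightarrow\ s_N\le s_N^b,\qquad M^b(N)\ge M(0)+N\ \Longrightarrow\ s_N\ge s_N^b.$$

Since $H>1/2$, we have $N+n^{2/3}\ell^3=o(w)$. The inverse of $b\mapsto m_b$ is $m\mapsto1+\sqrt{n/m}$. At $m_a+wU$ it equals $a-2\gamma\delta U+o(\delta)$, uniformly for $|U|\le2\ell^3$. Choosing the best grid point in each implication, we find a deterministic sequence $\eta_n\to0$ such that, w.o.p.,

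$$-U_0-\eta_n\le\frac{s_N-a}{2\gamma\delta}\le-U_N+\eta_n. \tag{6.3}$$

The variables $U_0$ and $U_N$ have the same law. So the gap between the two bounds, which is nonnegative w.o.p., has mean tending to zero, and hence tends to zero in probability. By (6.3) and Lemma 2.1(i), the middle term has bounded fourth moment. Thus $\mathbb E(s_N-a)^2\sim4\gamma^2\delta^2\,\mathbb EU_0^2$, and (6.2) finishes the proof. □

THEOREM 6.2. *Assume (1.1) and (6.1) with $H>1/2$, and fix $\alpha'\in(0,\alpha)$. Uniformly in $1\le k\le n^{\alpha'}$,*

$$\varepsilon_n(k)=(1+o(1))\;\sigma^{2/(2-H)}\,\mathbb E\xi_H^2\;\|\partial_a^2p_{a,k}\|_{L^1}\Bigl(\frac{(a-1)^3}{4n}\Bigr)^{\alpha}.$$

*Moreover, $ck\le\|\partial_a^2p_{a,k}\|_{L^1}\le Ck$ for all $k$.*

PROOF. Under $p_{a,k}$, let $\zeta_k$ be the standardized sum of the $k$ coordinates. Then

$$\partial_a^2p_{a,k}=\frac k{a^2}\Bigl(\zeta_k^2-1-\frac{2\zeta_k}{\sqrt k}\Bigr)p_{a,k}.$$

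The mean absolute value of the bracket is positive for each $k$, and has a finite positive limit as $k\to\infty$. This proves the last assertion.

The error in Proposition 5.1 is $o(k\delta^2)$, because $\alpha<2/3$ and $N\ge\delta^{-2}\ell^6$. The third-order term in Taylor's formula for $\mathbb Eg(s_N)$ is $\lesssim k^{3/2}\delta^3$, which is also $o(k\delta^2)$. So, uniformly in $|F|\le1$,

$$\mathbb EF(d_1,\dots,d_k)-\int Fp_{a,k}=\tfrac12\,\mathbb E(s_N-a)^2\int F\,\partial_a^2p_{a,k}+o(k\delta^2).$$

The supremum over $F$ of the left side is $2\varepsilon_n(k)$. Apply Lemma 6.1. □

REMARK. The exponent $\alpha$ tends to 0 as $H\uparrow1$. So no polynomial rate holds for all stationary ergodic inputs.

**7. Sojourn times and a lower bound for renewal input.** Let $J_r=G(0,r)-G(0,r-1)$ be the sojourn time at queue $r$. For Poisson input its mean is $a/(a-1)$. Put $k_n=\lceil(\log n)^{33}\rceil$.

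LEMMA 7.1. *Under (1.1),*

$$\Bigl|\mathbb EJ_{n+1}-\frac a{a-1}\Bigr|\le k_n^2\,\varepsilon_n(k_n)+O(n^{-2}).$$

*In particular, the left side is $\lesssim n^{-\alpha}$.*

PROOF. Write $k=k_n$. We have

$$J_{n+1}=\max_{j\le0}\Bigl\{\sum_{i=j}^0\omega(i,n+1)-(D_0-D_j)\Bigr\}.$$

By Lemma 2.1, applied to $n+1$ queues, w.o.p. the maximizer is at least $-n^2$. Apply Lemma 2.2 to blocks of length between $k$ and $2k$. It shows that, w.o.p., $D_0-D_j\ge\frac{1+a}2|j|$ whenever $k\le|j|\le n^2$. So w.o.p. all these terms are negative, and $J_{n+1}\le k^2$.

Restricting the maximum to $j\ge-k$ and truncating it at $k^2$ therefore changes its mean by a negligible amount. The same is true for Poisson input. The truncated variable takes values in $[0,k^2]$. It is a function of $k$ consecutive interdeparture times and of independent service times, and the first claim follows. The second follows from Theorem 5.2. □

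From now on the input is a renewal process satisfying (1.1) with $H=1/2$, with interarrival variance $\sigma^2\ge0$.

LEMMA 7.2. *If $\sigma\ne a$, then for large $n$,*

$$\Bigl|\sum_{r=1}^n\Bigl(\mathbb EJ_r-\frac a{a-1}\Bigr)\Bigr|\ge cn^{1/3}.$$

PROOF. The sum equals $\mathbb ED_0-na/(a-1)$. Put $y_m=L_m-a(m-1)$. For an independent two-sided standard Brownian motion $B$, define

$$\Phi(\sigma)=\mathbb E\max_{|m-\bar m|\le2W}\{y_m+\sigma B(m-\bar m)\}.$$

The variable $V_m$ differs from $y_m+X_m$ by a centered variable that does not depend on $m$. By the Komlós–Major–Tusnády theorem [13], we can couple $X_m$ with $\sigma B(m-\bar m)$ so that, w.o.p., they differ by at most $\ell^2$ for $|m-\bar m|\le2W$. Together with Lemma 2.1, this gives

$$\mathbb ED_0=\Phi(\sigma)+O(\ell^2).$$

For Poisson input we get $\Phi(a)=na/(a-1)+O(\ell^2)$.

We claim that $\Phi(a)-\Phi(0)\ge cn^{1/3}$. Let $\hat m$ maximize $y_m$ over $|m-\bar m|\le2W$, and put $m_\pm=\bar m\pm\lceil n^{2/3}\rceil$. By (2.1),

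$$\mathbb Ey_{m_\pm}\ge\frac{na}{a-1}-Cn^{1/3}.$$

Also $\mathbb Ey_{\hat m}=\Phi(0)\le\Phi(a)$, by Jensen's inequality. Let $m'$ be whichever of $m_\pm$ is farther from $\hat m$. Then $|m'-\hat m|\ge n^{2/3}$, and $\Delta=y_{\hat m}-y_{m'}\ge0$ has mean at most $Cn^{1/3}$. Keeping only the terms $\hat m$ and $m'$ in the maximum, we get

$$\Phi(a)-\Phi(0)\ge\mathbb E\bigl(a\{B(m'-\bar m)-B(\hat m-\bar m)\}-\Delta\bigr)_+\ge cn^{1/3}.$$

The last step uses the independence of $B$, and the fact that $\Delta\le2Cn^{1/3}$ with probability at least $1/2$.

Finally, $\Phi$ is convex, so

$$|\Phi(\sigma)-\Phi(a)|\ge|1-\sigma/a|\,\{\Phi(a)-\Phi(0)\}. \qquad\square$$

THEOREM 7.3. *For renewal input with an exponential moment and interarrival variance different from $a^2$,*

$$\limsup_{n\to\infty}\,n^{2/3}(\log n)^{66}\,\varepsilon_n(k_n)>0,\qquad \limsup_{n\to\infty}\,n^{2/3}\Bigl|\mathbb EJ_n-\frac a{a-1}\Bigr|>0 .$$

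*Hence, for $H=1/2$, the exponent $2/3$ cannot be increased in Theorem 5.2 or in Lemma 7.1.*

PROOF. If the second limit superior were zero, the sum in Lemma 7.2 would be $o(n^{1/3})$. So it is positive, and Lemma 7.1 then gives the first inequality. □
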